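# A Riemann–Hilbert problem on a circle for the two-component modified Camassa–Holm system: lifespan and wave breaking without sign conditions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve the Cauchy problem for the two-component modified Camassa–Holm (2-mCH) system on the line by a Riemann–Hilbert problem posed on a small circle. The initial momenta $m_0,n_0$ are arbitrary bounded $C^1$ functions. No sign, decay or spectral condition is imposed, and existence of a solution is not assumed. The Riemann–Hilbert problem determines both the solution and its exact lifespan. For nonnegative momenta it is solvable for all positive times. For step-like data the lifespan is the first time at which an explicit combination of its coefficients vanishes. On positive step-like backgrounds we show that global existence forces $m_0$ and $n_0$ to have the same sign and comparable size, and bounds the growth of their ratio by an inequality with an optimal constant. Consequently, arbitrarily small $H^s$ perturbations of a constant state, $s<7/2$, can break in finite time. We also construct global solutions whose momenta change sign.

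## 1. Introduction

The modified Camassa–Holm (mCH) equation
$$m_t+\big((u^2-u_x^2)m\big)_x=0,\qquad m=u-u_{xx},$$
is a cubic member of the Camassa–Holm family of integrable equations [1–4]. Riemann–Hilbert (RH) methods were developed for it in [6] on a constant background and in [7] on a step-like one. They are used in [8] to construct global solutions in weighted Sobolev spaces.

Song, Qu and Qiao [5] found the two-component extension
$$m_t+(Qm)_x=0,\qquad n_t+(Qn)_x=0,\qquad Q=(u-u_x)(v+v_x),\tag{1.1}$$
where $m=u-u_{xx}$ and $n=v-v_{xx}$. Local well-posedness and blow-up for decaying data are studied in [9, 10]. RH formulations on a constant background appear in [12] for the line and in [15] for the half-line.

The closest earlier work is that of Karpenko, Shepelsky and Teschl [13], who treat step-like data,
$$(m_0,n_0)(x)\to\big(A_j^{(u)},A_j^{(v)}\big),\qquad x\to(-1)^j\infty,\quad j=1,2,\tag{1.2}$$
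with positive limits. Their construction rests on $\sqrt{mn}$ and $\log(m/n)$, so it requires $m_0,n_0>0$. It also assumes that a solution with weighted decay exists and that the discrete spectrum is finite. Conversely, they show that a regular RH solution gives a solution of (1.1) near any point where a positivity condition holds. Their sequel [14] derives long-time asymptotics under the hypothesis that the solution is global. According to [14, Section 1], global solvability in reciprocal coordinates is known for the scalar equation with an increasing step.

Our aim is to obtain a representation free of these hypotheses, and to find out what global existence demands of the data. We label each characteristic by its starting point $y$ and attach to it two Weyl functions $\alpha_0,\beta_0$ of the initial data. They are holomorphic near $\lambda=0$ whatever the signs of the momenta. The RH problem has the single jump
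$$\begin{pmatrix}1&\alpha_0(y,\lambda)\\ \beta_0(y,\lambda)&1\end{pmatrix}e^{-t\lambda^{-2}\sigma_3}\tag{1.3}$$
on a small circle, and it has no poles or branch points. It yields the solution and its exact lifespan for all bounded data (Theorem 5.1). For step-like data with any real limits, it stays solvable beyond the breaking time and locates the singularity (Theorem 5.2).

Our second main result, Theorem 6.6, concerns an obstruction that is invisible in the scalar case. Let the limits in (1.2) be positive, put $\mathcal A_j=(A_j^{(u)}A_j^{(v)})^{1/2}$, and let $(m_0/n_0)'\to0$ at $-\infty$, as in [13]. If the solution is global, then
$$m_0n_0\ge0,\qquad C^{-1}|n_0|\le|m_0|\le C|n_0|\quad\text{on }\mathbb R\tag{1.4}$$
for some constant $C$. If the momenta are positive, then in addition
$$\mathcal A_1\,\frac{d}{dx}\sqrt{\frac{m_0}{n_0}}\le m_0\quad\text{on }\mathbb R.\tag{1.5}$$
The constant in (1.5) cannot be increased, and (1.4) cannot be strengthened to positivity.

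Several tools come from elsewhere. The description by characteristics follows [10, 11]. Solving an integrable flow by factorization on a circle is the method of Segal and Wilson [16], which Kotani [17] combined with Weyl functions for KdV. For the Camassa–Holm equation, see [18] for a factorization approach and [19] for sign-indefinite step-like data. Our use of a rotation number is modelled on [20]. Identity (6.7) is a weak form of the flow driven by a diagonal Green function, familiar from [21].

Sections 2 and 3 fix the setting and construct the Weyl functions. Section 4 formulates and solves the RH problem, and Section 5 recovers the solution and its lifespan. Section 6 proves (1.4) and (1.5). Appendix A contains the global solutions that show their sharpness.

## 2. Notations and assumptions

*Notations.* We write $\sigma_3=\operatorname{diag}(1,-1)$. The space of bounded continuous functions on $\mathbb R$ is $C_b$, with norm $\|\cdot\|$. We set
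$$(K_-f)(y)=\int_{-\infty}^ye^{\eta-y}f(\eta)\,d\eta,\qquad (K_+f)(y)=\int_y^\infty e^{y-\eta}f(\eta)\,d\eta .$$
The bounded solution of $u-u_{xx}=m$ is $u=\frac12(K_-+K_+)m$, and likewise for $v$. Hence $u-u_x=K_-m$ and $v+v_x=K_+n$.

*Assumptions.* The data $m_0,n_0\in C^1(\mathbb R)$ are real and satisfy $|m_0|,|n_0|\le\Lambda$ for some $\Lambda>0$. Further conditions are stated where they are used.

A *classical solution* on $[0,T)$ is a pair $m,n\in C^1(\mathbb R\times[0,T))$ that is bounded on $\mathbb R\times[0,T_0]$ for each $T_0<T$ and satisfies (1.1), with $u,v$ as above.

## 3. Lax pair and eigenfunctions

### 3.1. Characteristics

Consider the following ordinary differential equation in $C_b$:
$$Z_t=K_-(m_0e^{Z})\,K_+(n_0e^{-Z}),\qquad Z|_{t=0}=0.\tag{3.1}$$
Its right-hand side is a real-analytic map from $C_b$ to $C_b^1$, bounded and Lipschitz on bounded sets. So there is a unique maximal solution, real-analytic in $t\in[0,T_L)$. If $T_L<\infty$, then $Z$ is unbounded on $\mathbb R\times[0,T_L)$.

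Put $X=y+Z$, $J=X_y$ and
$$p=\int_{-\infty}^ye^{X(\eta,t)-X(y,t)}m_0(\eta)\,d\eta,\qquad q=\int_y^\infty e^{X(y,t)-X(\eta,t)}n_0(\eta)\,d\eta .\tag{3.2}$$
Differentiation gives
$$X_t=pq,\qquad p_y=m_0-Jp,\qquad q_y=Jq-n_0,\qquad J_t=m_0q-n_0p .\tag{3.3}$$
Let $T^*>0$ be the first $t<T_L$ with $\inf_yJ(y,t)=0$. If there is no such $t$, let $T^*=T_L$.

**Proposition 3.1.** *The Cauchy problem for (1.1) has a unique maximal classical solution. It is defined on $[0,T^*)$ and given by*
$$\binom mn(X(y,t),t)=\frac1{J(y,t)}\binom{m_0}{n_0}(y),\qquad \binom uv(x,t)=\frac12\int_{\mathbb R}e^{-|x-X(\eta,t)|}\binom{m_0}{n_0}(\eta)\,d\eta .\tag{3.4}$$
*Moreover, $u-u_x=p$ and $v+v_x=q$ at $x=X(y,t)$.*

*Proof.* For $t<T^*$ the map $X(\cdot,t)$ is a diffeomorphism of $\mathbb R$, and $J=1+m_0\int_0^tq-n_0\int_0^tp$ is $C^1$. Define $m,n$ by (3.4). The substitution $x=X(\eta,t)$ gives $K_-m=p$ and $K_+n=q$ at $X(y,t)$, together with the formula for $u,v$. Thus $X_t=Q(X,t)$ and $J_t=Q_x(X,t)J$. Differentiating $m(X,t)J=m_0$ and $n(X,t)J=n_0$ in $t$ gives (1.1).

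Conversely, for a classical solution $Q$ and $Q_x$ are continuous and bounded on each strip $\mathbb R\times[0,T_0]$. The flow $X$ of $Q$ then has Jacobian $J=\exp\int_0^tQ_x$, bounded above and away from zero. By (1.1), $m(X,t)J=m_0$ and $n(X,t)J=n_0$. The same substitution shows that $X-y$ solves (3.1). Hence $T_0<T^*$ and the two solutions coincide. ∎

### 3.2. Weyl functions

Along characteristics, the Lax pair of [5] becomes
$$\psi_y=\frac12\begin{pmatrix}-J&\lambda m_0\\-\lambda n_0&J\end{pmatrix}\psi,\qquad \psi_t=\begin{pmatrix}\lambda^{-2}&-\lambda^{-1}p\\ \lambda^{-1}q&-\lambda^{-2}\end{pmatrix}\psi .\tag{3.5}$$
Its zero-curvature condition consists of the last three equations in (3.3). Thus, for $t<T_L$, the second equation carries solutions of the first into solutions of the first.

The ratios $\alpha=\psi_1/\psi_2$ and $\beta=\psi_2/\psi_1$ obey the Riccati equations
$$\begin{aligned}\alpha_y&=-J\alpha+\tfrac\lambda2(m_0+n_0\alpha^2),&\qquad \alpha_t&=2\lambda^{-2}\alpha-\lambda^{-1}(p+q\alpha^2),\\ \beta_y&=J\beta-\tfrac\lambda2(n_0+m_0\beta^2),&\beta_t&=-2\lambda^{-2}\beta+\lambda^{-1}(q+p\beta^2).\end{aligned}\tag{3.6}$$
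For bounded functions of $y$, the two $y$-equations are equivalent to
$$\alpha=\frac\lambda2\int_{-\infty}^ye^{X(\eta)-X(y)}(m_0+n_0\alpha^2)\,d\eta,\qquad \beta=\frac\lambda2\int_y^\infty e^{X(y)-X(\eta)}(n_0+m_0\beta^2)\,d\eta .\tag{3.7}$$

**Lemma 3.2.** *Let $t<T_L$ and $|\lambda|\Lambda e^{2\|Z(t)\|}<1$. Then (3.7) has unique solutions with $\|\alpha\|,\|\beta\|\le1$, and in fact $\|\alpha\|,\|\beta\|<1$. They are holomorphic and odd in $\lambda$, with*
$$\alpha=\tfrac\lambda2p+O(\lambda^3),\qquad\beta=\tfrac\lambda2q+O(\lambda^3).$$
*For $\lambda\neq0$ they satisfy all four equations (3.6).*

*Proof.* On the closed unit ball, the right-hand sides of (3.7) have size and Lipschitz constant at most $|\lambda|\Lambda e^{2\|Z\|}$. The contraction principle gives everything except the $t$-equations. The implicit function theorem shows that $\alpha,\beta$ are $C^1$ in $t$ with values in $C_b$.

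Write the first line of (3.6) as $\alpha_y=F$, $\alpha_t=G$. By (3.3), $F_t+F_\alpha G=G_y+G_\alpha F$. Hence the bounded function $E=\alpha_t-G$ satisfies $E_y=(-J+\lambda n_0\alpha)E$. For $\eta<y$ this gives
$$|E(y)|\le\|E\|\,e^{2\|Z\|-(1-|\lambda|\Lambda)(y-\eta)} .$$
Letting $\eta\to-\infty$ yields $E=0$. The argument for $\beta$ is the same, with $\eta\to+\infty$. ∎

We write $W=\begin{pmatrix}1&\alpha\\ \beta&1\end{pmatrix}$ and use the subscript $0$ for values at $t=0$. Thus $\alpha_0,\beta_0$ are computed from the data alone, by iterating
$$\alpha_0=\tfrac\lambda2K_-(m_0+n_0\alpha_0^2),\qquad\beta_0=\tfrac\lambda2K_+(n_0+m_0\beta_0^2).$$
The matrix $W_0$ is holomorphic and invertible for $|\lambda|<1/\Lambda$.

## 4. The Riemann–Hilbert problem

Fix $0<\varepsilon<1/\Lambda$ and let $\mathcal C=\{|\lambda|=\varepsilon\}$. The subscripts $+$ and $-$ denote boundary values from the inside and the outside.

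**RH problem.** Given $y\in\mathbb R$ and $t\ge0$, find a $2\times2$ matrix $M(y,t,\lambda)$ with the following properties.

1. $M$ is holomorphic off $\mathcal C$ and continuous up to $\mathcal C$ from each side.
2. $M_+=M_-\,W_0(y,\lambda)\,e^{-t\lambda^{-2}\sigma_3}$ on $\mathcal C$.
3. $M=I+\lambda^{-1}M^{[1]}(y,t)+O(\lambda^{-2})$ as $\lambda\to\infty$.

**Proposition 4.1.** *The RH problem has at most one solution. For $t<T_L$ it is solvable for every $y$, and*
$$M=\left[I+\frac\lambda2\begin{pmatrix}0&p\\q&0\end{pmatrix}\right]e^{-Z\sigma_3/2}+O(\lambda^2)\quad(\lambda\to0),\qquad M^{[1]}=\int_0^t\begin{pmatrix}0&-p\\q&0\end{pmatrix}d\tau .\tag{4.1}$$

*Proof.* The function equal to $\det M/\det W_0$ inside $\mathcal C$ and to $\det M$ outside is entire and tends to $1$. So every solution is invertible. The quotient of two solutions is then entire and tends to $I$, which proves uniqueness.

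Let $\Phi(y,t,\lambda)$ be the matrix solution of the $t$-equation in (3.5) with $\Phi|_{t=0}=I$. It is entire in $1/\lambda$ and has determinant one. Its first Picard iterate gives the expansion at infinity stated in (4.1). Define
$$M=\Phi\quad(|\lambda|>\varepsilon),\qquad M=\Phi\,W_0\,e^{-t\lambda^{-2}\sigma_3}\quad(0<|\lambda|<\varepsilon).$$
It remains to examine $\lambda=0$. For $\lambda\neq0$ so small that Lemma 3.2 applies on all of $[0,t]$, set
$$D=\operatorname{diag}\Big(e^{-\lambda^{-1}\int_0^tp\beta\,d\tau},\ e^{\lambda^{-1}\int_0^tq\alpha\,d\tau}\Big).$$
By (3.6), $WDe^{t\lambda^{-2}\sigma_3}$ solves the $t$-equation with initial value $W_0$. It therefore equals $\Phi W_0$, so $M=WD$. By Lemma 3.2 and $Z_t=pq$, we have $D=e^{-Z\sigma_3/2}+O(\lambda^2)$. Hence the singularity at $0$ is removable and (4.1) holds. ∎

**Proposition 4.2.** *If $m_0,n_0\ge0$, then $T_L=\infty$ and $0\le pq\le4\Lambda^2$.*

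*Proof.* Fix a real $\lambda\in(0,1/\Lambda)$. Solve the $t$-equations in (3.6) in $C_b$, starting from $\alpha_0,\beta_0$, on a maximal interval $[0,T_1)\subset[0,T_L)$.

The solutions are ratios of entries in the columns of $\Phi W_0$. They therefore satisfy the $y$-equations, hence (3.7). Also $\alpha\beta\ne1$, because $\Phi W_0$ is invertible. It follows that
$$\alpha\ge\tfrac\lambda2p\ge0,\qquad\beta\ge\tfrac\lambda2q\ge0,\qquad\alpha\beta<1 .$$
Now (3.6) gives $\alpha_t\le2\lambda^{-2}\alpha$ and $\beta_t\le\lambda^{-1}p\beta^2\le2\lambda^{-2}\beta$. Thus $T_1=T_L$, and $0\le Z_t=pq<4\lambda^{-2}$ on $[0,T_L)$. This forces $T_L=\infty$. Letting $\lambda\uparrow1/\Lambda$ gives the bound. ∎

## 5. Recovery of the solution and its lifespan

### 5.1. Bounded data

Whenever the RH problem is solvable, put
$$\mathcal J(y,t)=1+m_0(y)\,M^{[1]}_{21}(y,t)+n_0(y)\,M^{[1]}_{12}(y,t).$$

**Theorem 5.1.** *Let $m_0,n_0\in C^1(\mathbb R)$ be real and bounded.*

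1. *For $t<T^*$ the RH problem is uniquely solvable, and the maximal classical solution of (1.1) is given by (3.4) with*
$$X(y,t)=y-2\log M_{11}(y,t,0),\qquad J=\mathcal J .\tag{5.1}$$
2. *A time $T>0$ satisfies $T<T^*$ if and only if, on $\mathbb R\times[0,T]$, the RH problem is solvable, $\log|M_{11}(y,t,0)|$ is bounded, and $\inf\mathcal J>0$.*
3. *If $m_0,n_0\ge0$, the RH problem is solvable for all $y\in\mathbb R$ and $t\ge0$. In this case $T^*$ is the first time at which $\inf_y\mathcal J=0$, and $T^*=\infty$ if there is no such time.*

*Proof.* By (4.1) and the last equation in (3.3), formulas (5.1) hold for all $t<T_L$. Together with Proposition 3.1, this proves (1) and the necessity in (2).

Suppose the conditions in (2) hold. By uniqueness in Proposition 4.1, $Z$ is bounded for $t<\min(T,T_L)$, so $T_L>T$. Then $\inf J>0$ on $\mathbb R\times[0,T]$, and so $T^*>T$. Part (3) follows from Proposition 4.2. ∎

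### 5.2. Step-like data

**Theorem 5.2.** *Assume (1.2) with arbitrary real limits.*

1. *As $y\to(-1)^j\infty$, we have $(p,q,J)\to(A_j^{(u)},A_j^{(v)},1)$, locally uniformly in $t\in[0,T_L)$. In particular, the solution preserves (1.2).*
2. *Suppose $T^*<\infty$. Then the RH problem is solvable for all $y$ on a time interval extending beyond $T^*$, and $T^*$ is the first time at which $\mathcal J$ has a zero $y_*\in\mathbb R$. The functions $u,u_x,v,v_x$ stay bounded up to $T^*$, whereas*
$$(|m|+|n|)(X(y_*,t),t)\sim c\,(T^*-t)^{-N},\qquad t\uparrow T^*,$$
*for some $c>0$ and some integer $N\ge1$.*

*Proof.* For the constant data $(A_j^{(u)},A_j^{(v)})$, the solution of (3.1) is $Z=A_j^{(u)}A_j^{(v)}t$. So their RH problem has a solution $M_j$ for all $t$. Let $W_j$ be their Weyl matrix.

The operators $K_\pm$ preserve limits at infinity, and the iteration for $\alpha_0,\beta_0$ converges uniformly. Hence $W_0(y,\cdot)\to W_j$ as $y\to(-1)^j\infty$, locally uniformly in $|\lambda|<1/\Lambda$.

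Fix any $T<\infty$ and seek $M=EM_j$. The jump of $E$ is $I+\Delta$, where
$$\Delta=M_{j,-}\,(W_0W_j^{-1}-I)\,M_{j,-}^{-1}.$$
As $y\to(-1)^j\infty$, $\Delta\to0$ uniformly for $t\le T$ and $\lambda$ in an annulus around $\mathcal C$. Therefore $\Delta\to0$ in the Wiener algebra of $\mathcal C$, on which the Cauchy projections are bounded. For large $|y|$ a Neumann series then produces $E$, and $E\to I$ uniformly.

Thus the RH problem is solvable for $|y|\ge Y$ and $t\le T$, for some $Y$, and the Taylor coefficients of $M$ at $0$ and $\infty$ tend to those of $M_j$. By (4.1), this proves (1).

If $T^*<\infty$, take $T=T^*$. After increasing $Y$, the function $Z$ is bounded for $|y|\ge Y$ and $t<T^*$. Since $X(\cdot,t)$ is increasing, $Z$ is also bounded for $|y|\le Y$. Hence $T_L>T^*$, and (3.4) bounds $u,u_x,v,v_x$.

Now $\inf_yJ(y,T^*)=0$, and by (1) the infimum is attained at some $y_*$. The function $J(y_*,\cdot)$ is real-analytic and equals $1$ at $t=0$, so its zero at $T^*$ has finite order $N$. By (3.3), $(m_0,n_0)(y_*)\ne(0,0)$. The rate now follows from (3.4). ∎

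## 6. Obstructions to global existence

In this section (1.2) holds with four positive limits. The momenta may have any signs in between.

The scaling $(u,v)\mapsto(\gamma u,\gamma^{-1}v)$, $\gamma>0$, preserves (1.1), the existence of $C$ in (1.4), and (1.5). We may therefore assume $A_1^{(u)}=A_1^{(v)}=\mathcal A_1$. Fix $Y,\delta>0$ such that $m_0,n_0\ge\delta$ for $|y|\ge Y$.

### 6.1. Prüfer angles and a uniform bound

For $\lambda>0$, write a nonzero real solution of (3.5) as $\psi=|\psi|(\sin\theta,\cos\theta)^{\mathsf T}$, with $\theta$ continuous. Then
$$\begin{aligned}\theta_y&=-\tfrac12J\sin2\theta+\tfrac\lambda2(m_0\cos^2\theta+n_0\sin^2\theta),\\ \theta_t&=\lambda^{-2}\sin2\theta-\lambda^{-1}(p\cos^2\theta+q\sin^2\theta).\end{aligned}\tag{6.1}$$

**Lemma 6.1.** *For $t<T^*$, we have $|\theta(y_2,t)-\theta(y_1,t)|\le\pi+\lambda\Lambda|y_2-y_1|$.*

*Proof.* Let $F(\theta)=\int_0^\theta\mathbf 1_{\{\sin2\vartheta>0\}}\,d\vartheta$, so that $|F(\theta)-\theta/2|\le\pi/4$. Since $J>0$, almost everywhere
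$$\partial_yF(\theta)\le\lambda\Lambda/2,\qquad\partial_y\big(\theta-F(\theta)\big)\ge-\lambda\Lambda/2 .$$
Integrating these inequalities gives the claim. ∎

**Lemma 6.2.** *Let $y_1\le-Y$, and let $\lambda>0$ satisfy $\lambda\sup_{y\le y_1}\max(m_0,n_0)<1$. Then $\alpha_0(y,\lambda)$ is defined for $y\le y_1$. The solution of (6.1) with $\theta(y,0)=\arctan\alpha_0$ satisfies $0<\theta<\pi$ for $y\le y_1$ and $t<T^*$.*

*Proof.* The equation for $\alpha_0$ on $(-\infty,y_1]$ involves only that half-line. So the contraction argument applies there and gives $0<\alpha_0<1$.

As $y\to-\infty$, $\alpha_0$ tends to the root $a_1\in(0,1)$ of $2a=\lambda(A_1^{(u)}+A_1^{(v)}a^2)$. The angle $\arctan a_1$ is an equilibrium of the $t$-equation in (6.1) with $(p,q)=(A_1^{(u)},A_1^{(v)})$. By Theorem 5.2(1) and continuous dependence, $\theta(y,t)\to\arctan a_1>0$ as $y\to-\infty$, for each $t$.

At $\theta=0$ we have $\theta_y>0$, so $\theta>0$. By (3.2), $p>0$ for $y\le y_1$. At $\theta=\pi$ we thus have $\theta_t=-p/\lambda<0$, so $\theta<\pi$. ∎

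**Proposition 6.3.** *The functions $u,u_x,v,v_x$ are bounded on $\mathbb R\times[0,T^*)$, even if $T^*=\infty$. Moreover, for every bounded interval $I$,*
$$\sup_{t<T^*}\int_I\big(J|p|+J|q|+|p_y|+|q_y|\big)\,dy<\infty .\tag{6.2}$$

*Proof.* Fix $\lambda\in(0,1/\Lambda)$ and take $\theta(y,0)=\arctan\alpha_0$ on all of $\mathbb R$. By Lemmas 6.2 and 6.1, $\theta$ is bounded on $(-\infty,Y]\times[0,T^*)$.

As in the proof of Lemma 6.2, $\theta(y,t)$ tends to a constant in $(0,\pi/4)$ as $y\to+\infty$. For $y\ge Y$ we have $\theta_y>0$ whenever $\theta\in\frac\pi2\mathbb Z$. Hence $\theta(Y,t)-\pi/2\le\theta(y,t)<\pi/2$ there. So $\theta$ is bounded on $\mathbb R\times[0,T^*)$.

By (6.1), $J\ge\lambda\delta-2\theta_y$ for $|y|\ge Y$, and $J\ge-\lambda\Lambda-2\theta_y$ elsewhere. Integration gives
$$X(y_2,t)-X(y_1,t)\ge\lambda\delta\,(y_2-y_1)-C,\qquad y_1<y_2,$$
with $C$ independent of $t$. By (3.2) and (3.4), this bounds $p,q,u,u_x,v,v_x$.

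Finally, (3.3) gives $J|p|\le\Lambda-\partial_y|p|$ and $J|q|\le\Lambda+\partial_y|q|$ almost everywhere. Integrating over $I$ and using (3.3) once more proves (6.2). ∎

### 6.2. The rotation number along characteristics

Suppose now that $T^*=\infty$. For each $k=1/\lambda\in\{1,\frac12,\frac13,\dots\}$, choose a solution $\theta_k$ of (6.1) on $\mathbb R\times[0,\infty)$.

By Proposition 6.3, Helly's theorem and a diagonal argument, there is a sequence $T_\ell\to\infty$ such that the limits
$$\langle p\rangle(y)=\lim_\ell\frac1{T_\ell}\int_0^{T_\ell}p\,dt,\qquad\langle q\rangle(y)=\lim_\ell\frac1{T_\ell}\int_0^{T_\ell}q\,dt,\qquad\varrho(k)=-\lim_\ell\frac{\theta_k(y,T_\ell)}{T_\ell}$$
exist for all $y$ and $k$. By Lemma 6.1, $\varrho(k)$ does not depend on $y$. This is what carries information across the zeros of the momenta.

**Proposition 6.4.** *The limit $\Pi=\lim_{k\to0}\varrho(k)/k$ exists. For almost every $y$ with $(m_0,n_0)(y)\ne(0,0)$, the following holds.*

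1. *If $m_0n_0>0$ at $y$, then $\langle p\rangle=\Pi\sqrt{m_0/n_0}$ and $\langle q\rangle=\Pi\sqrt{n_0/m_0}$ at $y$.*
2. *If $m_0n_0\le0$ at $y$, then $\Pi=0$.*

*Proof.* By (6.2) and Fatou's lemma, for almost every $y$ there are $B<\infty$ and a subsequence of times $T=T_\ell$ such that
$$\int_0^TJ(|p|+|q|)\,dt\le BT .\tag{6.3}$$
Fix such a $y$ with $m_0(y)\neq0$. Put $\kappa=n_0/m_0$ and $g(\theta)=\cos^2\theta+\kappa\sin^2\theta$. By (3.3), $q=\kappa p+J_t/m_0$. So $\theta=\theta_k$ satisfies
$$\theta_t=-kp\,g(\theta)+k^2\sin2\theta-\frac k{m_0}J_t\sin^2\theta .$$
Let $\phi$ be a $\pi$-periodic $C^1$ function with mean value one. We claim that, along the subsequence,
$$\left|\theta(T)-\theta(0)+k\int_0^Tp\,\phi(\theta)g(\theta)\,dt\right|\le C(1+k^2T),\tag{6.4}$$
where $C$ depends on $y,B,\phi$ but not on $k$ or $T$.

Multiply the equation by $\phi(\theta)$ and integrate. The left-hand side gives $\theta(T)-\theta(0)+O(1)$, and the term $k^2\sin2\theta$ gives $O(k^2T)$. To treat the last term, put $\Gamma=\phi\sin^2\theta$ and $\tilde J=\min(J,1/k)$.

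Where $J>1/k$, we have $|J_t|\le\Lambda kJ(|p|+|q|)$. So (6.3) gives
$$\left|\int_0^T(J-\tilde J)_t\,\Gamma(\theta)\,dt\right|\le CkT .$$
By (6.1), $\tilde J|\theta_t|\le k+kJ(|p|+|q|)$. Integration by parts and (6.3) then give
$$\left|\int_0^T\tilde J_t\,\Gamma(\theta)\,dt\right|\le\frac Ck+CkT .$$
Multiplying these two bounds by $k/|m_0|$ proves (6.4).

If $\kappa>0$, take $\phi=\sqrt\kappa/g$, which has mean value one. Then (6.4) gives $\varrho(k)/k=\sqrt\kappa\,\langle p\rangle(y)+O(k)$. Since $\kappa>0$ for all $y\le-Y$, this also shows that $\Pi$ exists.

If $\kappa\le0$, take $\phi=c_\eta(g^2+\eta^2)^{-1/2}$, with $\eta>0$ and $c_\eta$ chosen to make the mean one. Now $g$ has a zero, so $1/|g|$ is not integrable and $c_\eta\to0$ as $\eta\to0$. Since $|\phi g|\le c_\eta$, (6.4) gives $|\Pi|\le c_\eta\sup|p|$. Hence $\Pi=0$.

At points where $n_0\ne0$, eliminate $p$ instead of $q$. The same argument applies, with the roles of $\sin\theta$ and $\cos\theta$ exchanged, and gives the remaining assertions. ∎

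### 6.3. A lower bound from the left background

**Proposition 6.5.** *If $(m_0/n_0)'\to0$ as $y\to-\infty$, then $\Pi\ge\mathcal A_1$.*

*Proof.* Fix $\lambda\in(0,1/\mathcal A_1)$ and choose $y_1$ as in Lemma 6.2. On $(-\infty,y_1]$ we use the balanced variables of [13]:
$$\rho=\sqrt{m_0n_0},\quad r=\tfrac14\log\frac{m_0}{n_0},\quad s=\int_{y_1}^y\rho,\quad P=e^{-2r}p,\quad R=e^{2r}q,\quad w=\frac{J+2r_y}\rho .$$
By (3.3),
$$P_s=1-wP,\qquad R_s=wR-1,\qquad w_t=R-P,\qquad w=w(s,0)+Z_s .\tag{6.5}$$
The hypothesis gives $w(s,0)\to1/\mathcal A_1$ as $s\to-\infty$.

For $L>0$, let $f$ be the piecewise linear function that equals $1$ at $s=-1$, vanishes outside $(-1-L,0)$, and has no other corners. Write $(f^2)_s=\chi-\omega$, where $\chi$ and $\omega$ are probability densities on $[-1-L,-1]$ and $[-1,0]$. Set
$$H(t)=\int\big(f_s+\tfrac12wf\big)^2ds .$$

*Step 1: a lower bound for $H$.* By Lemma 6.2, $b=\frac\lambda2e^{2r}\cot\theta$ is finite for $s\le0$. By (6.1), $b_s=wb-b^2-\lambda^2/4$. Expanding the square and integrating by parts, we obtain
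$$H(t)-\frac{\lambda^2}4\int f^2\,ds=\int\big(f_s+\tfrac12wf-bf\big)^2ds\ge0 .$$
We have $\int f^2\,ds=(L+1)/3$ and $H(0)=L/(12\mathcal A_1^2)+o(L)$. Therefore, for all $T$,
$$H(T)-H(0)\ge-\frac L{12}\big(\mathcal A_1^{-2}-\lambda^2\big)-o(L),\qquad L\to\infty .\tag{6.6}$$

*Step 2: the evolution of $H$.* By (6.5), $ww_t=(R+P)_s$. Hence
$$H'(t)=\int\Big[(R-P)ff_s+\tfrac12(R+P)_sf^2\Big]ds=-\int P\,(f^2)_s\,ds=\int\omega P\,ds-\int\chi P\,ds .\tag{6.7}$$

*Step 3: the mean of $P$ over a long interval.* Proposition 6.3 gives $|Z|\le Ct$ and $p\le C$. By (3.2), $p\ge\delta e^{-2\|Z\|}$ for $y\le-Y$. Thus $|Z+\log P|\le C(1+T)$ for $t\le T$, with $C$ independent of $\lambda$ and $y_1$.

By (6.5), $1/P=w(s,0)+(Z+\log P)_s$. The density $\chi$ increases linearly from $0$ to $2/L$. Integration by parts therefore gives
$$\int\frac\chi P\,ds\le\frac1{\mathcal A_1}+o(1)+\frac{4C(1+T)}L,\qquad t\le T .$$
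By Jensen's inequality, $\int\chi P\,ds$ is at least the reciprocal of the right-hand side.

*Step 4: conclusion.* Take $T=T_\ell$ and $L=KT$, with $K>0$ fixed. Average (6.7) over $[0,T]$ and let $\ell\to\infty$. By Proposition 6.4 and dominated convergence, the average of $\int\omega P\,ds$ tends to $\Pi$. Using (6.6) and Step 3, we find
$$\Pi\ge\Big(\frac1{\mathcal A_1}+\frac{4C}K\Big)^{-1}-\frac K{12}\big(\mathcal A_1^{-2}-\lambda^2\big).$$
Neither $\Pi$ nor $C$ depends on $\lambda$ or $K$. Let $\lambda\uparrow1/\mathcal A_1$, and then $K\to\infty$. ∎

### 6.4. Necessary conditions for global existence

**Theorem 6.6.** *Assume (1.2) with positive limits, and let $(m_0/n_0)'\to0$ as $x\to-\infty$. If the classical solution is global, then the following hold.*

1. *There is a constant $C$ such that (1.4) holds on $\mathbb R$.*
2. *The inequality $\mathcal A_1\big(\sqrt{m_0/n_0}\big)'(x)\le m_0(x)$ holds at every $x$ such that $m_0(x)>0$ and $m_0\ge0$ on at least one of $(-\infty,x)$ and $(x,\infty)$. For positive momenta it therefore holds everywhere.*

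*If either condition fails, the solution breaks in finite time as described in Theorem 5.2(2).*

*Proof.* By Proposition 6.5, $\Pi\ge\mathcal A_1>0$. So case (2) of Proposition 6.4 occurs only on a null set. At almost every point where $(m_0,n_0)\ne(0,0)$, we thus have $m_0n_0>0$ and
$$\frac{m_0}{n_0}=\frac{\langle p\rangle^2}{\Pi^2}\le\frac{\sup p^2}{\mathcal A_1^2},\qquad\frac{n_0}{m_0}=\frac{\langle q\rangle^2}{\Pi^2}\le\frac{\sup q^2}{\mathcal A_1^2}.$$
Hence (1.4) holds almost everywhere, and everywhere by continuity.

Let $m_0(x)>0$. If $m_0\ge0$ on $(-\infty,x)$, then $p\ge0$ near $y=x$, and so $p_y=m_0-Jp\le m_0$. Averaging in time gives $\langle p\rangle(y_2)-\langle p\rangle(y_1)\le\int_{y_1}^{y_2}m_0$ for $y_1<y_2$ near $x$. By Proposition 6.4,
$$\Pi\big(\sqrt{m_0/n_0}\big)'(x)\le m_0(x).$$
If instead $m_0\ge0$ on $(x,\infty)$, then $n_0\ge0$ there by (1). So $q\ge0$ and $q_y\ge-n_0$ near $x$. This gives $\Pi\big(\sqrt{n_0/m_0}\big)'\ge-n_0$, which is the same inequality. Since $\Pi\ge\mathcal A_1$ and $m_0(x)>0$, part (2) follows. ∎

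In particular, the solution breaks if $m_0n_0<0$ at some point, or if exactly one of the momenta vanishes at some point.

**Remark 6.7.** For the backgrounds $(A_j,A_j)$ and the transported profile $r^\sharp$ of [13], inequality (1.5) reads $2(r^\sharp)'\le A_2/A_1$. In [14] the data satisfy $\frac14\log(m_0/n_0)=h\big(\int_0^x\sqrt{m_0n_0}\big)$ with $h\in C_c^\infty$. The global existence assumed there is thus possible only if $2h'\le1/A_1$. This restriction does not involve the reflection coefficient or the eigenvalues.

**Corollary 6.8.** *Let the data satisfy the hypotheses of Theorem 6.6, for instance let $u_0=v_0=A>0$, and let $0\le\sigma<7/2$. There are $\varphi\in C_c^\infty(\mathbb R)$ with arbitrarily small $H^\sigma$ norm such that the solution with data $(u_0+\varphi,v_0)$ breaks in finite time. Positive momenta remain positive under this perturbation.*

*Proof.* Fix $x_1<-Y$ and $\zeta\in C_c^\infty(\mathbb R)$ with $\zeta'''(0)=-1$. Put $\varphi(x)=N\eta^3\zeta\big((x-x_1)/\eta\big)$. As $\eta\to0$, we have $\|\varphi\|_{H^\sigma}=O(N\eta^{7/2-\sigma})$. The momentum $m_0$ changes by $O(N\eta)$ uniformly, while $m_0'(x_1)$ changes by $N+O(N\eta^2)$. If $N$ is large and then $\eta$ is small, Theorem 6.6(2) fails at $x_1$. ∎

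## 7. Concluding remarks

The jump (1.3) depends explicitly on $t$, but its dependence on $y$ is through the Weyl functions. This is the price of admitting arbitrary data. For asymptotics along rays, the explicit phases of [13, 14] remain the natural tool. Our solvability statements concern the problem of Section 4, not the two RH problems of [13].

For step-like data, Theorem 5.2 shows that the solution is global exactly when $\mathcal J$ never reaches zero. The conditions of Theorem 6.6 can be checked directly on the data, but we prove only that they are necessary. The examples below, which establish their sharpness, have $\mathcal A_1=\mathcal A_2$. We do not decide whether (1.5) can be improved for a fixed pair $\mathcal A_1\ne\mathcal A_2$.

## Appendix A. Global solutions with sign-changing momenta

Equation (3.1) is invariant under relabellings that need not be monotone.

**Proposition A.1.** *Let $h\in C^2(\mathbb R)$, with $h(y)-y$ and $h'$ bounded, and set*
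$$\tilde m_0=h'e^{h-y}\,m_0\circ h,\qquad\tilde n_0=h'e^{y-h}\,n_0\circ h .$$
*Then for $t<T_L$ the solution of (3.1) for the new data satisfies*
$$\tilde Z(y,t)=Z(h(y),t),\qquad\tilde J(y,t)=1+h'(y)\big(J(h(y),t)-1\big).$$

*Proof.* The substitution $\eta\mapsto h(\eta)$, which is valid without monotonicity, gives
$$K_-\big(\tilde m_0e^{Z\circ h}\big)=e^{h-y}\,K_-(m_0e^Z)\circ h,\qquad K_+\big(\tilde n_0e^{-Z\circ h}\big)=e^{y-h}\,K_+(n_0e^{-Z})\circ h .$$
The exponential factors cancel in the product, so $Z\circ h$ solves (3.1). Differentiation in $y$ gives $\tilde J$. ∎

**Travelling waves.** Apply Proposition A.1 to $m_0=n_0=A>0$, for which $Z=A^2t$. Take $h=y+g$, with $g$ smooth and $g'$ compactly supported. The new data are
$$\tilde m_0=A(1+g')e^{g},\qquad\tilde n_0=A(1+g')e^{-g}.$$
They are step-like with $\mathcal A_1=\mathcal A_2=A$. Since $\tilde J\equiv1$, the solution is global and travels with speed $A^2$.

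Both momenta are negative where $g'<-1$. So (1.4) cannot be replaced by positivity.

If $g'>-1$ everywhere, the momenta are positive and
$$\frac{A\big(\sqrt{\tilde m_0/\tilde n_0}\big)'}{\tilde m_0}=\frac{g'}{1+g'} .$$
This ratio can be made arbitrarily close to $1$. So (1.5) becomes false if $\mathcal A_1$ is replaced by $c\mathcal A_1$ with any $c>1$.

**Relabelled solitons.** For $\frac12<A\mu<1$, [13, Appendix C] constructs a smooth global solitary wave with $u=v\to A$ as $|x|\to\infty$ and $A\le m\le A/c$, where $c=2A\mu-1$. By (3.4), its Jacobian satisfies $c\le J\le1/c$. Choose $h$ with $h(y)-y\in C_c^\infty(\mathbb R)$ and
$$-\frac c{1-c}<\min h'<0,\qquad\max h'<\frac1{1-c}.$$
Then $\inf\tilde J>0$. The new data therefore generate a global classical solution whose momenta change sign at every time.

## References

1. A. S. Fokas, *On a class of physically important integrable equations*, Physica D 87 (1995), 145–150.
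2. B. Fuchssteiner, *Some tricks from the symmetry-toolbox for nonlinear equations: generalizations of the Camassa–Holm equation*, Physica D 95 (1996), 229–243.
3. P. J. Olver and P. Rosenau, *Tri-Hamiltonian duality between solitons and solitary-wave solutions having compact support*, Phys. Rev. E 53 (1996), 1900.
4. Z. Qiao, *A new integrable equation with cuspons and W/M-shape-peaks solitons*, J. Math. Phys. 47 (2006), 112701.
5. J. Song, C. Qu and Z. Qiao, *A new integrable two-component system with cubic nonlinearity*, J. Math. Phys. 52 (2011), 013503.
6. A. Boutet de Monvel, I. Karpenko and D. Shepelsky, *A Riemann–Hilbert approach to the modified Camassa–Holm equation with nonzero boundary conditions*, J. Math. Phys. 61 (2020), 031504.
7. I. Karpenko, D. Shepelsky and G. Teschl, *A Riemann–Hilbert approach to the modified Camassa–Holm equation with step-like boundary conditions*, Monatsh. Math. 201 (2023), 127–172.
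8. Y. Yang, E. Fan and Y. Liu, *Existence of global solutions for the modified Camassa–Holm equation with a nonzero background*, arXiv:2207.12711.
9. K. Yan, Z. Qiao and Y. Zhang, *Blow-up phenomena for an integrable two-component Camassa–Holm system with cubic nonlinearity and peakon solutions*, J. Differential Equations 259 (2015), 6644–6671.
10. K. H. Karlsen and Y. Rybalko, *On the well-posedness of the Cauchy problem for the two-component peakon system in $C^k\cap W^{k,1}$*, arXiv:2402.04723.
11. Y. Gao and J.-G. Liu, *The modified Camassa–Holm equation in Lagrangian coordinates*, arXiv:1705.06562.
12. K. Xu, L. Ju and E. Fan, *A Riemann–Hilbert approach to the two-component modified Camassa–Holm equation*, arXiv:2402.13620.
13. I. Karpenko, D. Shepelsky and G. Teschl, *A Riemann–Hilbert approach to the two-component modified Camassa–Holm system with step-like boundary conditions*, arXiv:2610.39938.
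14. I. Karpenko, D. Shepelsky and G. Teschl, *Long-time asymptotics for the two-component modified Camassa–Holm system with step-like boundary conditions*, arXiv:2612.15012.
15. J. Ge and Y. Zhang, *Riemann–Hilbert analysis of the two-component modified Camassa–Holm system on the half-line*, arXiv:2612.45865.
16. G. Segal and G. Wilson, *Loop groups and equations of KdV type*, Publ. Math. IHÉS 61 (1985), 5–65.
17. S. Kotani, *Construction of KdV flow: a unified approach*, Peking Math. J. 6 (2023).
18. L.-C. Li, *Factorization problem on the Hilbert–Schmidt group and the Camassa–Holm equation*, arXiv:math/0601156.
19. J. Eckhardt and A. Kostenko, *The conservative Camassa–Holm flow with step-like irregular initial data*, arXiv:2310.06658.
20. R. Johnson and J. Moser, *The rotation number for almost periodic potentials*, Comm. Math. Phys. 84 (1982), 403–438.
21. R. Killip and M. Vişan, *KdV is well-posed in $H^{-1}$*, Ann. of Math. 190 (2019), 249–305.
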